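\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\newcommand{\Real}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\F}{\mathcal F}
\newcommand{\T}{\mathcal T}
\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\trace}{tr}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title[Efficient drift estimation with unknown Gaussian noise]
{Efficient drift estimation in Langevin equations with unknown Gaussian noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The drift parameter of a nonlinear Langevin equation is estimated from one long trajectory, when the driving noise is an unknown Gaussian process with stationary increments. We prove local asymptotic normality jointly in the drift and the noise, compute the semiparametric information bound, and construct a single estimator which attains it for every noise in a large nonparametric class. The noise may be rough or have long memory, and its spectral density need not be continuous. The drift need not be contractive: the result covers dissipative scalar equations, such as the double well, and cooperative or contractive systems in any dimension.
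\end{abstract}

\maketitle

\section{Introduction and the main result}

\subsection{Drift estimation problem}
Let $X^T=(X_t,\,t\in[0,T])$ be a trajectory of the Langevin equation in $\Real^d$,
\begin{equation}\label{X}
X_t=x_0+\int_0^t b(\theta,X_s)\,ds+V_t ,
\end{equation}
where $V$ is a Gaussian process with stationary increments and $\theta\in\Theta\subset\Real^p$ is unknown. How accurately can $\theta$ be estimated as $T\to\infty$?

For Brownian noise the answer is classical \cite{Ku04}. Beyond this case it has been obtained one noise at a time. For the Ornstein--Uhlenbeck drift $\theta x$ with $\theta<0$, the maximum likelihood estimator has limit variance $2|\theta|$ when $V$ is a fractional Brownian motion (f.B.m.) \cite{KLB}. Chigansky and Kleptsyna \cite{CK} proved the same for the mixed f.B.m., the sum of independent standard and fractional Brownian motions, using the canonical representation from \cite{CCK}; see also their survey \cite{CK24}. For nonlinear contractive drifts, local asymptotic normality (LAN) was established in \cite{LNT} for the f.B.m.\ with $H>\frac12$, and a likelihood type estimator for $H\in(\frac14,\frac12)$ was studied in \cite{Chiba}. Other estimators, as in \cite{SV,NT,PTV,HR}, come without a guarantee of efficiency.

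In these works the law of $V$ is known, or known up to finitely many parameters, as in \cite{HR} and in the LAN theorem of \cite{CZ}. This is a serious restriction. A colored noise is correlated with the state, so an error in its covariance generally biases the estimator; see \cite{DRLW} for a recent discussion. In this paper the whole law of $V$ is a nuisance parameter. We find the best possible asymptotic accuracy and show that it is attainable.

\subsection{Innovation approach}
Let $V$ be defined on $\Real$. Write $V(\varphi)=\int\varphi^\top dV$ and $\widehat\varphi(\lambda)=\int e^{-i\lambda t}\varphi(t)dt$. The law of $V$ is described by a vector $c$ and a measurable matrix spectral density $f$, with $f(-\lambda)=\overline{f(\lambda)}$:
\[
\E V_t=ct,\qquad \Var V(\varphi)=\|\varphi\|_f^2:=\frac1{2\pi}\int\widehat\varphi^{\,*}f\,\widehat\varphi\,d\lambda .
\]
The mean $c$ is always regarded as unknown. We assume that, in the order of Hermitian matrices,
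\begin{equation}\tag{N}\label{N}
\begin{aligned}
C^{-1}|\lambda|^{\beta}&\le f(\lambda)\le C|\lambda|^{-\alpha}, && |\lambda|\le1,\\
C^{-1}|\lambda|^{-\beta'}&\le f(\lambda)\le C|\lambda|^{\alpha'}, && |\lambda|\ge1,\\
f(\nu)&\le Cf(\lambda), && 1\le\lambda/2\le\nu\le2\lambda,
\end{aligned}
\end{equation}
for some positive constants with $\alpha+\beta<1$ and $\alpha'+\beta'<1$. The statistician does not know these constants. Condition \eqref{N} holds for the f.B.m.\ with any $H\in(0,1)$, for finite sums of independent ones, and for vectors of independent mixed f.B.m.'s with arbitrary Hurst indices. It persists when $f$ is multiplied by an even measurable function bounded away from zero and infinity.

We use the innovation representation on the whole line \cite{Roz}. Both $f$ and $f^{-1}$ are integrable against $(1+\lambda^2)^{-1}$. Hence $f=aa^*$ with an outer function $a$ in the lower half-plane, and $a(-\lambda)=\overline{a(\lambda)}$. Let $A$ and $B$ be the Fourier multipliers with symbols $a$ and $a^{-1}$. Then
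\begin{equation}\label{wold}
V(\varphi)=c^\top\!\int\varphi\,dt+W(A^*\varphi),
\end{equation}
where $W$ is a two-sided Brownian motion, and the increments of $V$ and of $W$ generate the same filtration $(\F_t)$. The entries of $a$ and $a^{-1}$ belong to the Smirnov class. Therefore $A$ and $B$ are causal: on their natural domains in $L^2$ they preserve the property of vanishing on $(-\infty,t)$. For a centered stationary process $Z$, the process $BZ$ is defined by inserting $a^{-1}$ in the spectral representation of $Z$.

\subsection{The main result}
Let $\Theta$ be compact and convex, with the true value $\theta$ in its interior. We impose the following conditions on the drift.

\begin{enumerate}
\item[(B1)] The derivatives of $b(\vartheta,x)$ of order up to two in $\vartheta$ and up to one in $x$ are continuous and grow at most polynomially in $x$, uniformly in $\vartheta$. For some $K,\kappa>0$ and $R\ge0$, the product $(x-y)^\top(b(\vartheta,x)-b(\vartheta,y))$ never exceeds $K|x-y|^2$, and is at most $-\kappa|x-y|^2$ when $|x-y|\ge R$.
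\item[(B2)] Either the drift is contractive, $R=0$, or it is cooperative, $\partial b_i/\partial x_j\ge0$ for $i\ne j$. For $d=1$ this is no restriction.
\item[(B3)] The functions $b(\vartheta,\cdot)-b(\theta,\cdot)$, $\vartheta\ne\theta$, and $\partial_\theta b(\theta,\cdot)u$, $u\ne0$, are not constant.
\item[(B4)] The function $e^\top b(\theta,\cdot)$ is not affine for any $e\ne0$.
\end{enumerate}

Condition (B3) is needed because a constant can be absorbed into $c$. Some nonlinearity is needed too: for the scalar drift $\theta x$, the stationary covariance depends on $(\theta,f)$ only through $f(\lambda)/(\lambda^2+\theta^2)$. All four conditions hold for the double well $\theta_1x-\theta_2x^3$, $\theta_2>0$, and for finite lattices of double wells with diffusive coupling.

Equation \eqref{X} has a stationary solution $\bar X$, adapted to $(\F_t)$; see Lemma \ref{sync}. Define the $d\times p$ matrix process
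\[
Z_t=\partial_\theta b(\theta,\bar X_t)-\E\,\partial_\theta b(\theta,\bar X_0),
\]
and let $Z^\perp_t$ be $Z_t$ minus its best \emph{linear} approximation by the centered increments of $V$. Put $U=BZ$, $U^\perp=BZ^\perp$ and
\[
I=\E\,U_0^\top U_0,\qquad J=\E\,(U_0^\perp)^\top U_0^\perp .
\]
In terms of the spectral densities of $Zu$ and $Z^\perp u$, normalized as $f$,
\begin{equation}\label{IJ}
u^\top Iu=\frac1{2\pi}\int\trace\big(f^{-1}f_{Zu}\big)d\lambda,\qquad
u^\top Ju=\frac1{2\pi}\int\trace\big(f^{-1}f_{Z^\perp u}\big)d\lambda .
\end{equation}

The local alternatives are indexed by $u\in\Real^p$ and a matrix kernel $g\in C_c^\infty(0,\infty)$. Let $\P^T_{u,g}$ be the law of $X^T$ with parameter $\theta_T=\theta+u/\sqrt T$, when the noise has spectral density and mean
\[
a\big(\Id+\widehat g/\sqrt T\big)\big(\Id+\widehat g/\sqrt T\big)^*a^*
\quad\text{and}\quad c-\E\big(b(\theta_T,\bar X_0)-b(\theta,\bar X_0)\big).
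\]
This density satisfies \eqref{N} for large $T$.

Our estimator selects the drift whose residual looks Gaussian. Let $\T$ be the space of $\varphi\in C^1_c(\Real,\Real^d)$ with $\int\varphi=0$. Fix a sequence $(k_j,\varphi_j)_{j\ge1}$, where $\varphi_j\in\T$ is supported in $[0,j]$, $|\varphi_j'|\le j$ and $3\le k_j\le j+2$. We require that, for all integers $k\ge3$ and $S\ge1$, the $\varphi_j$ with $k_j=k$ and support in $[0,S]$ are $C^1$-dense among the elements of $\T$ supported there. Define the Hermite polynomials by $\sum_kH_k(x;s)z^k/k!=e^{xz-sz^2/2}$.

Set $m=\lfloor\log\log T\rfloor$ and $T'=T-m$. For $j\le m$ and $t\in[0,T']$ let
\[
\xi_j(t,\vartheta)=\int\varphi_j(s-t)^\top\big(dX_s-b(\vartheta,X_s)ds\big).
\]
Let $\mathsf r_{ij}(t,\vartheta)$ be the average of $\xi_i(s,\vartheta)\xi_j(s+t,\vartheta)$ over all $s$ with $s,s+t\in[0,T']$, and
\[
\mathsf M_j(\vartheta)=\frac1{T'}\int_0^{T'}H_{k_j}\big(\xi_j(t,\vartheta);\mathsf r_{jj}(0,\vartheta)\big)dt .
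\]
Take a measurable minimizer $\widetilde\theta_T$ of $|\mathsf M(\vartheta)|$ over $\Theta$, and put
\begin{gather*}
\mathsf G=-\nabla\mathsf M(\widetilde\theta_T),\qquad
\mathsf S_{ij}=1_{\{k_i=k_j\}}\,k_i!\int_{-T'}^{T'}\Big(1-\frac{|t|}{T'}\Big)\mathsf r_{ij}(t,\widetilde\theta_T)^{k_i}dt,\\
\mathsf w=(\mathsf S+m^{-1}\Id)^{-1}\mathsf G,\qquad \mathsf J=\mathsf w^\top\mathsf G .
\end{gather*}
The estimator is
\begin{equation}\label{est}
\widehat\theta_T=\widetilde\theta_T+\mathsf J^{-1}\mathsf w^\top\mathsf M(\widetilde\theta_T),
\end{equation}
with $\widehat\theta_T=\widetilde\theta_T$ if one of the inverses does not exist. It uses no information about the noise.

\begin{thm}\label{thm}
Assume \eqref{N} and {\rm(B1)--(B4)}. Then $J$ is finite and positive definite, and the following assertions hold.
\begin{enumerate}
\item[(a)] For any estimators $\theta^*_T$ and any bounded continuous symmetric loss $\ell\ge0$ with convex sublevel sets,
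\[
\sup_{\mathcal A}\varliminf_{T\to\infty}\max_{(u,g)\in\mathcal A}\E^T_{u,g}\,\ell\big(\sqrt T(\theta^*_T-\theta_T)\big)\ge\int\ell\,dN(0,J^{-1}),
\]
where the supremum is over finite sets $\mathcal A$.
\item[(b)] The estimator \eqref{est} attains this bound: under $\P^T_{u,g}$, for every $(u,g)$,
\[
\sqrt T(\widehat\theta_T-\theta_T)\xrightarrow[T\to\infty]{d}N(0,J^{-1}),\qquad \mathsf J\xrightarrow[T\to\infty]{\P}J .
\]
\item[(c)] If $f$ is known, condition {\rm(B4)} can be dropped. Then $I$ is finite and positive definite, and {\rm(a)} and {\rm(b)} hold with $g=0$ and $I$ in place of $J$, for the version of \eqref{est} described in Section \ref{sec:known}.
\end{enumerate}
\end{thm}

Thus $I-J$ is the exact price of not knowing the spectrum of the noise. We are not aware of an earlier efficiency bound for \eqref{X} with a nonparametric Gaussian noise. Even part (c) appears to be new for nonlinear equations driven by the mixed f.B.m.

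Several ingredients have precedents. Approaching an efficiency bound by optimally weighted moment conditions goes back to \cite{Hansen,Cham}. Hermite moments are used to test normality in \cite{BM}, and the unsmoothed estimator $\mathsf S$ follows an idea of \cite{LV}. Girsanov's theorem for the two-sided innovation is used for the f.B.m.\ in \cite{Hairer,LNT}. Lemma \ref{sync} combines the order argument of \cite{DF} with a decomposition of the noise; qualitative synchronization of order preserving systems is studied in \cite{FGS}. The tensorization in Lemma \ref{var} is of Gebelein type, cf.\ \cite{CDP}.

\section{Proof of Theorem \ref{thm}}

Sections \ref{sec:stat} and \ref{sec:inf} study the stationary solution and the information matrices. In Section \ref{sec:app} we show that Hermite polynomials of the noise approximate the score. This yields the lower bound in Section \ref{sec:low} and the efficiency of \eqref{est} in Sections \ref{sec:id} and \ref{sec:clt}.

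We write $b=b(\theta,\cdot)$, $\one=(1,\dots,1)^\top$ and $1_T=1_{[0,T]}$. Inequalities between vectors are componentwise. The norm in $L^r(\P)$ is $\|\cdot\|_r$, while $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ refer to $L^2(\Real,\Real^d)$. A stationary process always means a square integrable function of the time shifts of $W$. Such a process is ergodic and mean square continuous, and after centering it has an absolutely continuous spectrum. The superscript $\perp$ removes its components in the Wiener chaoses of order zero and one. Standard facts about the chaos decomposition can be found in \cite{Nu}.

\subsection{The stationary solution}\label{sec:stat}
Let $X^{s,x}$ be the solution started from $x$ at time $s$. If the noises of two solutions differ by $\int v\,dt$, then by (B1) their difference $z$ satisfies
\begin{equation}\label{gap}
|z_t|\le e^{-\kappa(t-s)}|z_s|+D+\int_s^te^{-\kappa(t-r)}|v_r|dr,\qquad D=(K+\kappa)R/\kappa .
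\end{equation}
Apply this to $X^{s,x}$ and the Gaussian process $O_t=\int_{-\infty}^te^{r-t}dV_r$, with $v=b(O)+O$. Since $\E|V_\delta|^2\le C\delta^{1-\alpha'}$ for $\delta\le1$, we get, uniformly in $s\le t$,
\begin{equation}\label{mom}
\|X^{s,x}_t\|_r\le Cr^C,\qquad \|X^{s,x}_{t+\delta}-X^{s,x}_t\|_r\le C_r\delta^{(1-\alpha')/2}.
\end{equation}

\begin{lem}\label{sync}
There is an adapted stationary solution $\bar X$, and for all $x$ and $r,q\ge1$,
\[
\|X^{s,x}_t-\bar X_t\|_r\le C_{x,r,q}(1+t-s)^{-q},\qquad s\le t .
\]
\end{lem}

\begin{proof}
It suffices to prove that, for some $\gamma>0$,
\begin{equation}\label{diam}
\E\sup_{|x|\le N}|X_N^{0,x}-X_N^{0,0}|\le C\exp(-\gamma N^{1-\beta}).
\end{equation}
Indeed, the supremum is bounded by a constant due to \eqref{gap}. By \eqref{mom}, a solution started earlier lies in the ball $|x|\le N$ at time $0$ outside an event of probability $O(N^{-q})$, for every $q$. Hence $X_t^{s,x}$ converges as $s\to-\infty$ at the claimed rate, and the limit is an adapted stationary solution.

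For $R=0$, \eqref{diam} follows from \eqref{gap}. Let $b$ be cooperative and $N$ large. We extract independent kicks from the noise. Put $n=\lceil N^\beta\rceil$ and $v_j=1_{[jn,jn+1]}\one$ for $1\le j\le N/n-1$. By \eqref{N},
\[
\Big\|B\sum c_jv_j\Big\|^2\le C\int|P(\lambda)|^2\min\big(|\lambda|^{-\beta},|\lambda|^{\beta'-2}\big)d\lambda,
\qquad P(\lambda)=\sum c_je^{-i\lambda jn}.
\]
The function $P$ has period $2\pi/n$ and mean square $\sum c_j^2$. The weight is integrable and decreasing in $|\lambda|$, so the region $|\lambda|\ge2\pi/n$ contributes at most $C\sum c_j^2$. For $1/N\le|\lambda|\le2\pi/n$ the weight is at most $N^\beta$, and for $|\lambda|\le1/N$ we use $|P|^2\le(N/n)\sum c_j^2$. These two regions contribute at most $CN^\beta n^{-1}\sum c_j^2\le C\sum c_j^2$.

Since $\langle\varphi,v_j\rangle=\langle A^*\varphi,Bv_j\rangle$, duality gives $\sigma^2\sum_j\langle\varphi,v_j\rangle^2\le\|\varphi\|_f^2$, with $\sigma>0$ independent of $N$. We can therefore realize the noise as
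\[
dV=dV''+\sum_j\zeta_jv_j\,dt,
\]
where the $\zeta_j$ are i.i.d.\ $N(0,\sigma^2)$ and independent of $V''$.

Put $M=e^K(D+1)$. Let $\tau$ be the first $j$ with $\zeta_j\in[-2M,-M]$, and $\tau=\infty$ if there is none. Form $V'$ by changing the sign of each $\zeta_j$ with $j\le\tau$ and $M\le|\zeta_j|\le2M$. Given the preceding variables, each $\zeta_j$ undergoes a measure preserving map. Hence $V'$ has the same law as $V$.

Let $z=X^{0,0}(V')-X^{0,x}(V)$ with $|x|\le N$. By \eqref{gap}, $|z_N|\le C$, and $|z_{jn}|\le D+1$ for all $j$ once $N$ is large. Suppose that $\tau<\infty$ and put $t=\tau n$. On $[t,t+1]$ we have $\dot z=Q_sz+2|\zeta_\tau|\one$, where $Q_s$ is an average of Jacobians of $b$. Its fundamental matrix $\Phi$ has nonnegative entries by (B2), and norm at most $e^K$ on this interval by (B1). Thus
\[
z_{t+1}=\int_t^{t+1}\Phi(t+1,s)\big(\Phi(s,t)z_t+2|\zeta_\tau|\one\big)ds\ge0 .
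\]
After $t+1$ the two noises have equal increments, so $z_N\ge0$. Consequently the componentwise supremum $S=\sup_{|x|\le N}X_N^{0,x}(V)$ satisfies
\[
0\le\E\big(S-X_N^{0,0}(V)\big)=\E\big(S-X_N^{0,0}(V')\big)\le C\,\P(\tau=\infty)\one\le Ce^{-\gamma N^{1-\beta}}\one .
\]
The infimum is treated symmetrically, and \eqref{diam} follows.
\end{proof}

\begin{lem}\label{var}
Let $1\le N\le T$ and let $F_t$ be a stationary process, measurable with respect to the increments of $V$ on $[t-N,t]$. Then
\[
\Var\int_0^TF_t\,dt\le CT^{1+\alpha}N^2\,\E F_0^2 .
\]
\end{lem}

\begin{proof}
Let $f_0=f$ for $|\lambda|>1$ and $f_0=\Id$ otherwise. Condition \eqref{N} implies $f_0(\lambda+\nu)\le C(1+|\nu|)f_0(\lambda)$. Hence $f_0$ is comparable to $f_1=f_0*\rho$, where $\rho\ge0$ is a nonzero even Schwartz function with Fourier transform supported in $[-1,1]$. Functions whose supports are more than a unit apart are orthogonal for $\|\cdot\|_{f_1}$.

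Let $\varphi$ be supported in an interval of length $S\ge1$. Pairing $\varphi$ with a smooth cutoff of $e^{i\lambda t}$ and using $f_0^{-1}(\nu)\le C(1+\nu^2)$ gives $|\widehat\varphi(\lambda)|^2\le CS\|\varphi\|_{f_0}^2$ for $|\lambda|\le1$. Splitting the integrals at $|\lambda|=\delta/S$, with a small fixed $\delta$, we obtain
\[
\|\varphi\|_f^2\le CS^\alpha\|\varphi\|_{f_0}^2,\qquad \|\varphi\|_{f_0}^2\le CS^\beta\|\varphi\|_f^2 .
\]
Therefore, for $\varphi_{(j)}$ supported in $[(j-1)N,(j+1)N]$, $0\le j\le T/N$,
\[
\Big\|\sum\varphi_{(j)}\Big\|_f^2\le CT^\alpha\sum\|\varphi_{(j)}\|_{f_1}^2\le\Gamma\sum\|\varphi_{(j)}\|_f^2,\qquad\Gamma=CT^\alpha N^\beta .
\]
Equivalently, $\sum_jP_j\le\Gamma\,\Id$, where $P_j$ projects the first chaos onto the span of the centered increments in the $j$-th window. Since $P_j^{\otimes k}\le P_j\otimes\Id$, the same bound holds in every chaos of order $k\ge1$. Thus $\Var\sum F_{(j)}\le\Gamma\sum\Var F_{(j)}$ for any functionals $F_{(j)}$ of these windows. It remains to take for $F_{(j)}$ the integral of $F_t$ over $[jN,(j+1)N]\cap[0,T]$.
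\end{proof}

\subsection{The information matrices}\label{sec:inf}
Put $\omega(\lambda)=|\lambda|^{-\beta}+|\lambda|^{\beta'}$, so that $f^{-1}\le C\omega$.

\begin{lem}\label{B}
Let $Y$ be a centered adapted stationary process in $\Real^d$, and let $\mu$ be the trace of its spectral measure. If $\int\omega\,d\mu<\infty$, then $BY$ and $B(Y1_T)$ are adapted, and for $T\ge1$
\[
\E\|B(Y1_T)\|^2\le CT\int\omega\,d\mu,\qquad \E\|B(Y1_T)-(BY)1_T\|^2=o(T).
\]
\end{lem}

\begin{proof}
Let $\Phi_T$ be the Fej\'er kernel. By the spectral representation, the two expectations do not exceed
\[
CT\int(\Phi_T*\omega)\,d\mu\quad\text{and}\quad
CT\iint\Phi_T(\lambda-\nu)\,|a^{-1}(\lambda)-a^{-1}(\nu)|^2d\lambda\,\mu(d\nu).
\]
We have $\Phi_T(\lambda)\le CT/(1+T^2\lambda^2)$, and so $\Phi_T*\omega\le C\omega$. The inner integral in the second expression is thus bounded by $C\omega(\nu)$, and it tends to zero for almost every $\nu$. Since $\mu$ is absolutely continuous, dominated convergence applies.

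By causality, $B(Y1_T)=B(Y1_t)$ on $(-\infty,t)$ for $t\le T$, so $B(Y1_T)$ has a progressively measurable version. The distance from $(BY)_t$ to $L^2(\F_t)$ does not depend on $t$, and the second estimate forces it to be zero.
\end{proof}

Call $h:\Real^d\to\Real^d$ tempered if it is $C^1$ and $|h|+|\nabla h|\le C(1+|x|)^C$.

\begin{lem}\label{h}
For a tempered $h$, the process $Y=h(\bar X)-\E h(\bar X_0)$ satisfies $\int\omega\,d\mu\le C$, and
\[
\E\big\|B\big((h(X)-h(\bar X))1_T\big)\big\|^2\le C .
\]
The constants depend on $h$ only through its growth bound.
\end{lem}

\begin{proof}
Replace $\bar X_t$ by $X_t^{t-N,0}$ with $N=T^\eps$. Lemmas \ref{sync} and \ref{var} give $\E|\int_0^TY_tdt|^2\le C_\eps T^{1+\alpha+2\eps}$, and hence $\mu(|\lambda|\le1/T)\le C_\eps T^{\alpha-1+2\eps}$. By \eqref{mom}, $\E|Y_\delta-Y_0|^2\le C\delta^{1-\alpha'}$, and hence $\mu(|\lambda|\ge1/\delta)\le C\delta^{1-\alpha'}$. The first claim follows since $\alpha+\beta<1$ and $\alpha'+\beta'<1$.

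For the second, \eqref{N} implies
\[
\|By\|^2\le C\Big(\int|y|dt\Big)^2+C\int_0^1\delta^{-1-\beta'}\|y(\cdot+\delta)-y\|^2d\delta .
\]
Take $y=(h(X)-h(\bar X))1_T$. For every $q$ we have $\E|y_t|^2\le C(1+t)^{-q}$, and $\E|y_{t+\delta}-y_t|^2\le C\min\big((1+t)^{-q},\delta^{1-\alpha'}\big)$ on $[0,T-\delta]$. Hence $\E\|y(\cdot+\delta)-y\|^2\le C\delta^{(1-\alpha')(1-1/q)}$. The exponent exceeds $\beta'$ for large $q$.
\end{proof}

The spectral measure of $Y^\perp$ is dominated by that of $Y$, and $BY^\perp=(BY)^\perp$. Thus $J\le I<\infty$. Positivity comes from the next lemma.

\begin{lem}\label{rigid}
Let $h$ be tempered and $h(\bar X_0)^\perp=0$. Then $h(x)=Mx+h(0)$ for a matrix $M$ such that $Mb$ is affine. If $h(\bar X_0)$ is nonrandom, then $M=0$.
\end{lem}

\begin{proof}
Let $v$ be a step function supported in $[-1,0]$. Then $Bv\in L^2$, and the Cameron--Martin shift of $W$ by $\int Bv$ adds $\int v$ to $V$. It preserves $\bar X_{-1}$ and replaces $\bar X_0$ by the endpoint $x(v)$ of the solution with the additional drift $v$. Since $h(\bar X_0)$ is affine in $W$, the difference $h(x(v))-h(\bar X_0)$ equals almost surely a nonrandom linear function of $v$. Fix a path for which this holds for all rational step functions.

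Let $v$ concentrate to a mass $y\in\Real^d$ at time $-s$. Then $x(v)$ tends to the endpoint $x_s(y)$ of the solution which jumps by $y$ at time $-s$. Thus $y\mapsto h(x_s(y))-h(\bar X_0)$ is additive and continuous, hence linear. For $s=0$ this says that $h(\bar X_0+y)-h(\bar X_0)=My$, with $M=0$ if $h(\bar X_0)$ is nonrandom. As $s\to0$,
\[
M\big(x_s(y)-\bar X_0\big)=My+sM\big(b(\bar X_0+y)-b(\bar X_0)\big)+o(s),
\]
so $Mb$ is affine.
\end{proof}

Apply the lemma to $h=\partial_\theta b(\theta,\cdot)u$. By \eqref{IJ}, condition (B3) gives $I>0$, and together with (B4) it gives $J>0$.

\subsection{Approximation of the score}\label{sec:app}
In the frequency domain, $L^r$ spaces will consist of functions with $F(-\lambda)=\overline{F(\lambda)}$. Put $\varrho(\lambda)=\min(|\lambda|,|\lambda|^{-1})$. We need two density facts, for $r\ge2$ and even weights $w\ge0$:
\begin{equation}\label{dense}
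\begin{aligned}
&\{\widehat\varphi:\varphi\in\T\}\text{ is dense in }L^r(w)&&\text{if }\varrho^rw\in L^1;\\
&\{a^*\widehat\varphi:\varphi\in\T\}\text{ is dense in }L^r(1+w)&&\text{if }w\in L^1 .
\end{aligned}
\end{equation}
Smooth functions with compact support away from the origin are dense in $L^r(w)$. Each of them is the transform of $\phi'$ for a Schwartz function $\phi$, and cutting $\phi$ off makes an error of size $o(1)\varrho$. This proves the first fact. The second follows because $a^{-1}$ is locally bounded away from the origin and $\varrho|a|\in L^2\cap L^\infty$.

\begin{lem}\label{approx}
Let $k_0\in\{2,3\}$ and let $v$ be an adapted stationary process in $\Real^d$, orthogonal to the chaoses of order less than $k_0-1$. For every $\eps>0$ there is a finite linear combination $F_t$ of the processes $H_k\big(V(\varphi(\cdot-t));\|\varphi\|_f^2\big)$, with $k\ge k_0$ and $\varphi\in\T$, such that
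\[
\varlimsup_{T\to\infty}\frac1T\,\E\Big(\int_0^Tv_t^\top dW_t-\int_0^TF_t\,dt\Big)^2\le\eps .
\]
Moreover, $\E(\int_0^SF_tdt)^2\le CS$ for all $S$. If $k_0=3$, the pairs $(k,\varphi)$ can be taken among the $(k_j,\varphi_j)$.
\end{lem}

\begin{proof}
Let $\mathcal I_k$ be the multiple Wiener integral, and write $\psi^t=\psi(\cdot-t)$. By linearity and the It\^o isometry we may assume that $v_t=\mathcal I_{k-1}\big((\psi^t)^{\otimes(k-1)}\big)e$, where $k\ge k_0$, $e\in\Real^d$ and $\psi\in C_c^\infty(-\infty,0)$.

Take a smooth probability density $\rho$ supported in $(0,\delta)$. The supports of $\psi$ and $\rho$ are disjoint, so the stochastic Fubini theorem gives
\[
\int_0^T\mathcal I_k\big((\psi^t)^{\otimes(k-1)}\otimes e\rho^t\big)dt=\int_0^\infty\Big(\int_0^T\rho(s-t)v_t\,dt\Big)^{\!\top}dW_s .
\]
This differs from $\int_0^Tv^\top dW$ by at most $T\sup_{t\le\delta}\E|v_t-v_0|^2+O(1)$ in mean square.

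Next, for arbitrary $\psi_1,\dots,\psi_k\in L^2$ and $r=2k/(k-1)$, Young's inequality gives
\begin{equation}\label{young}
\E\Big(\int_0^T\mathcal I_k(\psi_1^t\otimes\dots\otimes\psi_k^t)dt\Big)^2
\le C_kT\,\big\||\widehat\psi_1|^2*\dots*|\widehat\psi_k|^2\big\|_{L^\infty}
\le C_kT\prod_i\|\widehat\psi_i\|_{L^r}^2 .
\end{equation}
By multilinearity and \eqref{dense}, we can thus replace $\psi$ and $e\rho$ by functions of the form $A^*\varphi$, $\varphi\in\T$. Polarization then produces a linear combination of the variables $\mathcal I_k((A^*\varphi^t)^{\otimes k})=H_k(V(\varphi^t);\|\varphi\|_f^2)$.

Translating $\varphi$ changes the time integral by $O(1)$ in $L^2(\P)$. Convergence in $C^1$ with a common support implies convergence of $a^*\widehat\varphi$ in $L^r$. So the remaining assertions also follow from \eqref{young}.
\end{proof}

\subsection{The lower bound}\label{sec:low}
For a local alternative $(u,g)$ put
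\[
v_t=U_tu+\int g(t-s)dW_s,\qquad \Delta_T=\frac1{\sqrt T}\int_0^Tv_t^\top dW_t .
\]
By the ergodic theorem and the martingale central limit theorem, $T^{-1/2}\int_0^Tv^\top dW$ converges in law to $N(0,\E|v_0|^2)$, jointly for any finite family of adapted stationary integrands.

\begin{lem}[LAN]\label{lan}
With $\P^T=\P^T_{0,0}$, the density of the absolutely continuous part of $\P^T_{u,g}$ satisfies
\[
\log\frac{d\P^T_{u,g}}{d\P^T}(X^T)=\Delta_T-\tfrac12\E|v_0|^2+o_\P(1).
\]
\end{lem}

\begin{proof}
Put $\eps=T^{-1/2}$, $h_T=b(\theta_T,\cdot)-b$ and $c_T=-\E h_T(\bar X_0)$. Let $Y_t=\int(Ag)(t-s)dW_s$. Its spectral density is $a\widehat g\,\widehat g^{\,*}a^*$, so Lemma \ref{B} applies, and $(BY)_t=\int g(t-s)dW_s$. Define $y$ by
\[
y+\eps\,g*y=B(z1_T),\qquad z_t=h_T(X_t)+c_T+\eps Y_t .
\]
For large $T$ this equation is solved by a Neumann series, and $y$ is adapted and vanishes for $t<0$. The functions $\eps^{-2}(h_T-\eps\,\partial_\theta b(\theta,\cdot)u)$ are uniformly tempered. Hence Lemmas \ref{B} and \ref{h} give
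\begin{equation}\label{y}
\E\|y-\eps v1_T\|^2\to0 .
\end{equation}

Let $\tau$ be the smaller of $T$ and the first time when $\int_0^t|y|^2ds$ reaches $\E|v_0|^2+1$. By \eqref{y} and the ergodic theorem, $\P(\tau<T)\to0$ and
\[
\log\Lambda:=\int_0^\tau y^\top dW-\frac12\int_0^\tau|y|^2dt=\Delta_T-\tfrac12\E|v_0|^2+o_\P(1).
\]
Also $\E\Lambda=1$ and $\E\Lambda^2\le C$. Under $\mathbb Q=\Lambda\P$, the process $W'=W-\int y1_{[0,\tau]}dt$ is a two-sided Brownian motion, and $\mathbb Q(\tau<T)\to0$.

Define a new noise by
\[
V'(\varphi)=(c+c_T)^\top\!\int\varphi\,dt+W'(\psi),\qquad\psi=(\Id+\eps\,g\,*)^*A^*\varphi .
\]
Under $\mathbb Q$ it has the law prescribed by the alternative. If $\varphi=e1_{[0,t]}$ with $t\le T$, then $\psi$ is supported in $(-\infty,t]$. On the event $\{\tau=T\}$ we therefore have
\[
W'(\psi)=W(\psi)-\langle\psi,y\rangle=W(A^*\varphi)+\eps\langle\varphi,Y\rangle-\langle\varphi,z\rangle ,
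\]
that is, $dV'=dV-h_T(X)dt$ on $[0,T]$. On this event $X$ solves \eqref{X} with parameter $\theta_T$ and noise $V'$. Hence the law of $X^T$ under $\mathbb Q$, whose density is $\E(\Lambda|X^T)$, is within $o(1)$ of $\P^T_{u,g}$ in total variation.

It remains to remove the conditioning. The increments of $V$ on $[0,T]$ are functions of $X^T$. So Lemma \ref{approx} with $k_0=2$ shows that $\Delta_T-\E(\Delta_T|X^T)\to0$ in $L^2$. Thus $\Lambda$ differs from a function of $X^T$ by $o_\P(1)$. Since $\Lambda$ is uniformly integrable, $\E(\Lambda|X^T)-\Lambda\to0$ in $L^1$, and the claim follows.
\end{proof}

We now use the H\'ajek--Le Cam theorem \cite[Theorem 3.11.5]{VW}. For a LAN family indexed by a linear subspace of a Hilbert space, and a local parameter given by a continuous linear map into $\Real^p$, it yields the bound in (a) for a centered normal law. The covariance of this law is the Gram matrix of the representers of the map in the closure of the subspace.

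Here the subspace consists of the variables $v_0\in L^2(\Omega,\Real^d)$, and the local parameter is $u=J^{-1}\E(U_0^\perp)^\top v_0$. The variables $\int g(-s)dW_s$ are dense in the first chaos of $L^2(\F_0,\Real^d)$. So the columns of $U_0^\perp J^{-1}$ lie in the closure of the subspace. They are the representers, and their Gram matrix is $J^{-1}$. This proves (a).

\subsection{The residual process}\label{sec:id}
Consistency of the preliminary estimator requires that a wrong parameter leaves a non-Gaussian residual. Fix $\vartheta\in\Theta$ and put $h=b-b(\vartheta,\cdot)$. The process $\bar X$ solves \eqref{X} with parameter $\vartheta$ and noise $\widetilde V=V+\int h(\bar X)dt$.

\begin{lem}\label{ident}
If $\widetilde V(\varphi)$ is Gaussian for all $\varphi\in\T$, then $h(\bar X_0)^\perp=0$.
\end{lem}

\begin{proof}
Let $\widetilde f$ be the spectral density of $\widetilde V$, $(\widetilde\F_t)$ the filtration of its increments, and $\mathcal G$ the closed span of its centered increments. By \eqref{dense}, the variables $\widetilde V(\varphi)$, $\varphi\in\T$, are dense in $\mathcal G$, so $\widetilde V$ is a Gaussian process. Put $Y=B\big(h(\bar X)-\E h(\bar X_0)\big)$.

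\smallskip\noindent
\emph{Step 1: $\widetilde\F_t=\F_t$.}
It suffices to show that $\bar X_0$ is $\widetilde\F_0$-measurable. For $R=0$ this follows from \eqref{gap}, so let the drift be cooperative.

We first construct Cameron--Martin shifts of $\widetilde V$ supported in the past. Let $\int\gamma(t-s)dW_s$, with $\gamma\in L^2(\Real_+)$, be the first chaos component of $Y_t$. Then $\widetilde f\ge a(\Id+\widehat\gamma)(\Id+\widehat\gamma)^*a^*$. The function $\det(\Id+\widehat\gamma)$ belongs to the Nevanlinna class and tends to $1$ at $-i\infty$. Hence the smallest singular value $s(\lambda)$ of $a(\Id+\widehat\gamma)$ satisfies $\int\log s\,(1+\lambda^2)^{-1}d\lambda>-\infty$.

Let $\chi_n$ be the outer function in the upper half-plane with modulus $\min(1,ns)$ and $\chi_n(i)>0$. Then $\chi_n(i)\to1$, so $\chi_n\to1$ locally in measure on $\Real$. For $v_0\in C_c^\infty(-1,0)$, the function $v$ with $\widehat v=\chi_n\widehat v_0$ is real, vanishes on $\Real_+$, and satisfies $\int\widehat v^{\,*}\widetilde f^{-1}\widehat v<\infty$. Thus $\int v\,dt$ is a Cameron--Martin shift of $\widetilde V$, and $\sup|v-v_0|\le1$ for large $n$.

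Let $Y^*(\widetilde V)$ be the componentwise upper limit, as the integer $N\to\infty$, of the values at time $0$ of the $\vartheta$-solutions started from zero at time $-N$. By \eqref{gap}, $|Y^*(\widetilde V)-\bar X_0|\le\sqrt dD$. In the same way, $Y^*(\widetilde V+\int v)$ is within $\sqrt d(D+1/\kappa)$ of the endpoint of the solution which starts from $\bar X_{-1}$ and has the additional drift $v_0$. Let $v_0$ run through a countable family approximating the masses $j\one$, $j\ge1$, at time $0$. We obtain countably many shifts $v$ such that, almost surely,
\begin{equation}\label{unb}
\sup_v\min_iY_i^*\Big(\widetilde V+\int v\Big)=\infty .
\end{equation}

Let $\widetilde X^x$ be the $\vartheta$-solution driven by $\widetilde V$ from $x$ at time $0$. Let $E$ be the event that some component of $\varlimsup_TT^{-1}\int_0^T\widetilde X^x_tdt$ exceeds that of $\E\bar X_0$. By monotonicity and the ergodic theorem, $E\cap\{\bar X_0\ge x\}$ is null. Hence so is $E\cap\{Y^*(\widetilde V)\ge x+\sqrt dD\one\}$. Our shifts preserve null sets and do not affect $E$, so \eqref{unb} gives $\P(E)=0$. The lower limit is treated symmetrically.

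Thus the time averages of $\widetilde X^x$ converge to $\E\bar X_0$ for every $x$. The difference $\widetilde X^{r\one}-\widetilde X^{-r\one}$ is nonnegative and bounded, so its expectation tends to zero along a sequence of times $t$. When $|\bar X_0|\le r$, the value $\bar X_t$ lies between these two solutions. By stationarity, $\bar X_0$ is a limit in probability of $\widetilde\F_0$-measurable variables.

\smallskip\noindent
\emph{Step 2.}
Put $\widetilde W=W+\int Y dt$. For $\varphi\in\T$ we have $\widetilde W(A^*\varphi)=\widetilde V(\varphi)$, with the left side defined spectrally. The second fact in \eqref{dense}, with $r=2$ and $w=\trace f_Y$, shows that the increments of $\widetilde W$ belong to $\mathcal G$. Conditioning on $\widetilde\F_0=\F_0$ preserves the Gaussian space $\mathcal G$. Hence the components of
\begin{equation}\label{Y0}
Y_0=\lim_{\delta\to0}\delta^{-1}\E\big(\widetilde W_\delta-\widetilde W_0\,\big|\,\F_0\big)
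\end{equation}
belong to $\mathcal G$. The same is true of all $Y_t$, and therefore of the increments of $W$. So $Y_0$ and $W$ are jointly Gaussian. Being a function of $W$, the variable $Y_0$ lies in the first chaos. Thus $Y^\perp=0$, and $h(\bar X_0)^\perp=0$ because $a$ is invertible almost everywhere.
\end{proof}

By Lemma \ref{rigid}, (B3) and (B4), the residual is Gaussian only for $\vartheta=\theta$.

\subsection{Convergence in distribution}\label{sec:clt}
At the true parameter, $\xi_j(t):=\xi_j(t,\theta)=V(\varphi_j(\cdot-t))$ are centered stationary Gaussian processes. Let $r_{ij}(t)=\E\xi_i(0)\xi_j(t)$ and $\sigma_j^2=r_{jj}(0)$. Define
\begin{gather*}
\Psi_j=\frac1{T'}\int_0^{T'}H_{k_j}(\xi_j(t);\sigma_j^2)dt,\qquad
\eta_j(t)=\int\varphi_j(s-t)^\top Z_s\,ds,\\
G_j=k_j\,\E H_{k_j-1}(\xi_j(0);\sigma_j^2)\,\eta_j(0).
\end{gather*}
Let $G$ be the matrix with rows $G_j$, $j\le m$, and $\Sigma=T'\E\Psi\Psi^\top$. Note that $\Sigma$ is given by the formula for $\mathsf S$ with $r_{ij}$ in place of $\mathsf r_{ij}$. Put $w=(\Sigma+m^{-1}\Id)^{-1}G$.

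\begin{lem}\label{proj}
As $T\to\infty$, we have $w^\top G\to J$ and
\[
\sqrt T\,w^\top\Psi-\frac1{\sqrt T}\int_0^T(U_t^\perp)^\top dW_t\to0\quad\text{in }L^2(\P).
\]
\end{lem}

\begin{proof}
Let $\mathcal S=\frac1{T'}\int_0^\infty B(Z^\perp1_T)^\top dW$. By Lemma \ref{B}, $\sqrt T\mathcal S$ differs from $T^{-1/2}\int_0^T(U^\perp)^\top dW$ by $o(1)$ in $L^2(\P)$.

The Malliavin derivative of $H_{k_j}(\xi_j(t);\sigma_j^2)$ is $k_jH_{k_j-1}(\xi_j(t);\sigma_j^2)A^*\varphi_j^t$. For $t\in[0,T']$ the support of $\varphi_j^t$ lies in $[0,T]$, so $\langle A^*\varphi_j^t,B(Z^\perp1_T)\rangle=\eta_j(t)^\perp$. Since $k_j-1\ge2$, the variable $\eta_j-\eta_j^\perp$ is orthogonal to $H_{k_j-1}$. The duality between the derivative and the It\^o integral now gives the exact identity
\[
T'\,\E\Psi\mathcal S^\top=G .
\]
Consequently $w$ minimizes $T'\E|w^\top\Psi-\mathcal S|^2+m^{-1}\trace w^\top w$ over all $m\times p$ matrices. Apply Lemma \ref{approx} with $k_0=3$ to the columns of $U^\perp$. For each $\eps>0$ it provides a fixed matrix, padded with zero rows, at which the upper limit of this expression is at most $\eps$. So the minimum tends to zero. Finally, $w^\top G=T'\E(w^\top\Psi)\mathcal S^\top\to J$.
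\end{proof}

Below, $L$ stands for any nonrandom quantity bounded by $\exp(m^C)$. Then $L=T^{o(1)}$, and $L^m$ is of the same type. We write $R_T=O_*(T^{-\gamma})$ if $T^{\gamma-\eps}R_T\to0$ in probability for every $\eps>0$.

\begin{lem}\label{sample}
For some $\gamma\in(0,\frac12)$,
\begin{gather*}
\sup_\Theta|\nabla^2\mathsf M|=O_*(1),\qquad \Psi=O_*(T^{-1/2}),\qquad \mathsf M(\theta)-\Psi=O_*(T^{-1}),\\
\widetilde\theta_T-\theta=O_*(T^{-1/2}),\qquad \mathsf G-G=O_*(T^{-\gamma}),\qquad \mathsf S-\Sigma=O_*(T^{-1/2}).
\end{gather*}
\end{lem}

\begin{proof}
Integrate by parts in the definition of $\xi_j(t,\vartheta)$ and use \eqref{mom}. The supremum over $\Theta$ of $|\xi_j(t,\cdot)|$ and of its first two derivatives has $L^r$ norm at most $Cm^3r^C$. H\"older's inequality gives the first estimate.

\smallskip\noindent
\emph{The moments at $\theta$.}
Since $|\widehat\varphi_j|\le L\varrho$, the spectral density of $\xi_j$ is bounded by $L$, and so is its integral. Hence $\int r_{ij}^2\,dt\le L$. Also, for $1\le l\le m+2$, the average of $H_l(\xi_j(t);\sigma_j^2)$ over $[0,T']$ has variance at most $L/T$. This bounds $\Psi$. By hypercontractivity, $\delta=\mathsf r_{jj}(0,\theta)-\sigma_j^2$ satisfies $\|\delta\|_r\le rLT^{-1/2}$. In the expansion
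\[
H_k(x;\sigma^2+\delta)=\sum_{l\le k/2}\frac{k!}{l!(k-2l)!}\Big(-\frac\delta2\Big)^lH_{k-2l}(x;\sigma^2),
\]
the terms with $l\ge2$ contain $\delta^2$. The term with $l=1$ contains $\delta H_{k-2}$, where $k-2\ge1$. After averaging in time, all these terms have $L^1$ norm at most $L/T$. This gives the third estimate.

\smallskip\noindent
\emph{The gradient at $\theta$.}
By Lemma \ref{sync}, replacing $X$ by $\bar X$ in $\nabla\xi_j(t,\theta)$ changes $\nabla\mathsf M(\theta)$ by $O_*(T^{-1})$, and turns $-\nabla\xi_j(t,\theta)$ into $\eta_j(t)$. Differentiation of the variance argument of $H_{k_j}$ produces a multiple of the average of $H_{k_j-2}$, which is $O_*(T^{-1/2})$. Hence
\[
-\nabla\mathsf M_j(\theta)=\frac{k_j}{T'}\int_0^{T'}H_{k_j-1}(\xi_j(t);\sigma_j^2)\,\eta_j(t)\,dt+O_*(T^{-1/2}).
\]
Replace $\bar X_s$ in $\eta_j$ by $X_s^{s-N,0}$, with $N=T^{(1-\alpha)/4}$, and apply Lemmas \ref{sync} and \ref{var} with window length $N+m$. The average on the right has variance at most $LT^{-(1-\alpha)/2}$. Thus $-\nabla\mathsf M(\theta)=G+O_*(T^{-\gamma})$ with $\gamma=(1-\alpha)/4$.

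\smallskip\noindent
\emph{The preliminary estimator.}
Fix $j$. The ergodic theorem and the bounds on derivatives show that $\mathsf M_j$ and $\nabla\mathsf M_j$ converge in probability, uniformly on $\Theta$, to $M_j$ and $\nabla M_j$. Here
\[
M_j(\vartheta)=\E H_{k_j}\big(\widetilde V(\varphi_j);\Var\widetilde V(\varphi_j)\big),\qquad M_j(\theta)=0,\qquad\nabla M_j(\theta)=-G_j .
\]
Suppose that all $M_j(\vartheta)$ vanish. By continuity in $\varphi$ and stationarity, every $\widetilde V(\varphi)$, $\varphi\in\T$, then has the moments of a centered normal law. Hence it is normal, and $\vartheta=\theta$ by Section \ref{sec:id}.

If $G_ju=0$ for all $j$, then $Ju=0$ by Lemma \ref{proj}, so $u=0$. Therefore some finite vector $(M_j)_{j\le j_0}$ has a Jacobian of rank $p$ at $\theta$, and $\theta$ is its isolated zero. By compactness we may increase $j_0$ so that it has no other zero in $\Theta$. Since $|\mathsf M(\widetilde\theta_T)|\le|\mathsf M(\theta)|=O_*(T^{-1/2})$, the estimator $\widetilde\theta_T$ is consistent. The mean value theorem for the first $j_0$ components gives $\widetilde\theta_T-\theta=O_*(T^{-1/2})$. The estimate for $\mathsf G$ follows.

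\smallskip\noindent
\emph{The covariance matrix.}
The statistic $\mathsf r_{ij}(t,\theta)$ is unbiased. By the Gaussian fourth moment formula and the bound on $\int r_{ij}^2$, its variance is at most $L/(1+T'-|t|)$. Fix $\eps\in(0,\frac12)$. On the event $|\widetilde\theta_T-\theta|\le T^{\eps-1/2}$,
\[
|\mathsf r_{ij}(t,\widetilde\theta_T)-r_{ij}(t)|\le R(t):=|\mathsf r_{ij}(t,\theta)-r_{ij}(t)|+T^{\eps-1/2}\sup_\Theta|\nabla\mathsf r_{ij}(t,\cdot)| .
\]
We have $\|R(t)\|_r\le Lr^C\delta(t)$, where $\delta(t)=(1+T'-|t|)^{-1/2}+T^{\eps-1/2}\le2$. For $3\le k\le m+2$, the error in the $k$-th power is at most $k2^k(R|r_{ij}|^{k-1}+R^k)$. Its expectation is at most $L(\delta r_{ij}^2+\delta^3)$, and
\[
\int_{-T'}^{T'}\Big(1-\frac{|t|}{T'}\Big)\big(\delta(t)r_{ij}(t)^2+\delta(t)^3\big)dt\le LT^{3\eps-1/2}.
\]
As $\eps$ is arbitrary, the last estimate is proved.
\end{proof}

We can now complete the proof of (b). We have $\Sigma\ge0$ and $|G|\le L$, so $|w|\le L$. Lemma \ref{sample} gives $\mathsf w-w=O_*(T^{-\gamma})$, and then $\mathsf J\to J$ in probability by Lemma \ref{proj}. Taylor's formula gives
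\[
\mathsf M(\widetilde\theta_T)=\Psi-\mathsf G(\widetilde\theta_T-\theta)+O_*(T^{-1}).
\]
Substituting this into \eqref{est}, we get $\widehat\theta_T-\theta=\mathsf J^{-1}\big(w^\top\Psi+O_*(T^{-1/2-\gamma})\big)$. By Lemma \ref{proj},
\[
\sqrt T(\widehat\theta_T-\theta)=J^{-1}\frac1{\sqrt T}\int_0^T(U_t^\perp)^\top dW_t+o_\P(1).
\]
The right side is asymptotically $N(0,J^{-1})$, jointly with $\Delta_T$, and their limit covariance is $J^{-1}\E(U_0^\perp)^\top v_0=u$. By Lemma \ref{lan} and Le Cam's third lemma, its limit under $\P^T_{u,g}$ is $N(u,J^{-1})$. The convergence of $\mathsf J$ carries over by contiguity.

\subsection{Known spectral density}\label{sec:known}
When $f$ is known, choose the sequence $(k_j,\varphi_j)$ with degrees $k\ge2$ instead of $k\ge3$. Use the true covariances $r_{ij}$ in place of $\mathsf r_{ij}$. Then $\mathsf M(\theta)=\Psi$ and $\mathsf S=\Sigma$ exactly.

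Lemma \ref{lan} does not use (B4), and with $g=0$ it gives the lower bound with $I$. Lemma \ref{proj} holds with $Z,U,I$ in place of $Z^\perp,U^\perp,J$. Its proof is the same, with $k_0=2$ in Lemma \ref{approx}.

Only the uniqueness of the common zero of the $M_j$ needs another argument. If all $M_j(\vartheta)$ vanish, then $\widetilde V$ is Gaussian with spectral density $f$. The process $\widetilde W$ from Lemma \ref{ident} is obtained from $\widetilde V$ by the same linear operation which gives $W$ from $V$. Hence its future increments are independent of $\widetilde\F_0=\F_0$, and \eqref{Y0} gives $Y=0$. So $h(\bar X_0)$ is nonrandom, and $\vartheta=\theta$ by Lemma \ref{rigid} and (B3). The rest of Section \ref{sec:clt} applies unchanged, which proves (c). \qed

\section{A concluding remark}

Let $d=p=1$. The process $Z-Z^\perp$ is the output of a linear filter applied to the noise. If $\chi$ is its transfer function, its spectral density is $|\chi|^2f$, and $f$ cancels in \eqref{IJ}:
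\[
I=J+\frac1{2\pi}\int|\chi(\lambda)|^2d\lambda .
\]
The information thus splits into a part carried by the linear response of the system and a part carried by its nonlinearity. An unknown noise removes the first part and leaves the second intact. For the Ornstein--Uhlenbeck process, $\chi(\lambda)=1/(i\lambda-\theta)$ and $J=0$. This recovers the variance $2|\theta|$ of \cite{KLB,CK}, and shows that all of the information in that model depends on knowing the noise.

Condition (B2) enters only through synchronization, which makes the stationary state a function of the noise. For multidimensional systems without this property, polynomials of the residual need not span the score. Whether the bound is attainable in that case is left open.

\begin{thebibliography}{99}

\bibitem{BM} C. Bontemps and N. Meddahi, Testing normality: a GMM approach, \emph{J. Econometrics} 124 (2005), 149--186.

\bibitem{CCK} C. Cai, P. Chigansky and M. Kleptsyna, Mixed Gaussian processes: a filtering approach, \emph{Ann. Probab.} 44 (2016), 3032--3075.

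\bibitem{CZ} C. Cai and C. Zhang, LAN property for the drift and Hurst parameters in the mixed fractional O-U process with continuous observations, arXiv:2510.17233.

\bibitem{Cham} G. Chamberlain, Asymptotic efficiency in estimation with conditional moment restrictions, \emph{J. Econometrics} 34 (1987), 305--334.

\bibitem{CDP} W.-K. Chen, N. Dafnis and G. Paouris, Improved H\"older and reverse H\"older inequalities for Gaussian random vectors, \emph{Adv. Math.} 280 (2015), 643--689.

\bibitem{Chiba} K. Chiba, An M-estimator for stochastic differential equations driven by fractional Brownian motion with small Hurst parameter, \emph{Stat. Inference Stoch. Process.} 23 (2020), 319--353.

\bibitem{CK} P. Chigansky and M. Kleptsyna, Statistical analysis of the mixed fractional Ornstein--Uhlenbeck process, \emph{Theory Probab. Appl.} 63 (2019), 408--425; arXiv:1507.04194.

\bibitem{CK24} P. Chigansky and M. Kleptsyna, Asymptotic analysis in problems with fractional processes, arXiv:2409.09377.

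\bibitem{DRLW} C. Dieball, L. Rydin Gorj\~ao, K. Lehnertz and D. Witthaut, Uncovering nonlinear dynamics hidden by correlated noise, arXiv:2611.41547.

\bibitem{DF} L. Dubins and D. Freedman, Invariant probabilities for certain Markov processes, \emph{Ann. Math. Statist.} 37 (1966), 837--848.

\bibitem{FGS} F. Flandoli, B. Gess and M. Scheutzow, Synchronization by noise for order-preserving random dynamical systems, \emph{Ann. Probab.} 45 (2017), 1325--1350.

\bibitem{Hairer} M. Hairer, Ergodicity of stochastic differential equations driven by fractional Brownian motion, \emph{Ann. Probab.} 33 (2005), 703--758.

\bibitem{Hansen} L. P. Hansen, Large sample properties of generalized method of moments estimators, \emph{Econometrica} 50 (1982), 1029--1054.

\bibitem{HR} E. M. Haress and A. Richard, Estimation of several parameters in discretely-observed stochastic differential equations with additive fractional noise, arXiv:2306.16272.

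\bibitem{KLB} M. Kleptsyna and A. Le Breton, Statistical analysis of the fractional Ornstein--Uhlenbeck type process, \emph{Stat. Inference Stoch. Process.} 5 (2002), 229--248.

\bibitem{Ku04} Yu. Kutoyants, \emph{Statistical Inference for Ergodic Diffusion Processes}, Springer, 2004.

\bibitem{LNT} Y. Liu, E. Nualart and S. Tindel, LAN property for stochastic differential equations with additive fractional noise and continuous time observation, \emph{Stochastic Process. Appl.} 129 (2019), 2880--2902.

\bibitem{LV} I. Lobato and C. Velasco, A simple test of normality for time series, \emph{Econometric Theory} 20 (2004), 671--689.

\bibitem{NT} A. Neuenkirch and S. Tindel, A least square-type procedure for parameter estimation in stochastic differential equations with additive fractional noise, \emph{Stat. Inference Stoch. Process.} 17 (2014), 99--120.

\bibitem{Nu} D. Nualart, \emph{The Malliavin Calculus and Related Topics}, 2nd ed., Springer, 2006.

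\bibitem{PTV} F. Panloup, S. Tindel and M. Varvenne, A general drift estimation procedure for stochastic differential equations with additive fractional noise, \emph{Electron. J. Stat.} 14 (2020), 1075--1136.

\bibitem{Roz} Yu. Rozanov, \emph{Stationary Random Processes}, Holden-Day, 1967.

\bibitem{SV} T. Sottinen and L. Viitasaari, Parameter estimation for the Langevin equation with stationary-increment Gaussian noise, \emph{Stat. Inference Stoch. Process.} 21 (2018), 569--601.

\bibitem{VW} A. van der Vaart and J. Wellner, \emph{Weak Convergence and Empirical Processes}, Springer, 1996.

\end{thebibliography}

\end{document}
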